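\documentclass[preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\rd}{{\rm d}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Determining parameters of Kerr--Newman--(anti-)de Sitter black holes \\ and the observer's motion from an arc of the shadow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the shadow contour of a rotating, nonextreme Kerr--Newman--(anti-)de Sitter black hole of mass $M$ determines the spin $a/M$, the squared charge $Q^2/M^2$, the cosmological constant $\Lambda M^2$, the distance $D/M$, the inclination angle up to equatorial reflection, and the observer's velocity. The observer may be at any exterior point off the axis, with unknown motion and orientation. Any arc of the contour suffices, and so do any 73 of its points. When a NUT charge is allowed, two contours are related by a Lorentz transformation if and only if five explicit numbers agree. This settles the problem of discrete degeneracies left open by Mars, Paganini, and Oancea. The proof (i) finds the mirror symmetry of the contour from its bitangent circles, (ii) shows that these circles trace a plane quartic with a rigid normal form, and (iii) fixes the one remaining scale by a sign condition. It gives closed formulas for the parameters.
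\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The edge of a black hole shadow is drawn by light that has lingered near unstable photon orbits. Its shape is fixed by the spacetime and the observer alone. The images of M87$^\ast$ and Sgr~A$^\ast$~\cite{EHT1,EHT2} have therefore renewed a basic question: how much about the black hole and the observer does this curve contain?

Bardeen computed the contour, or apparent shape, of a Kerr black hole seen from infinity~\cite{Bardeen}, and Hioki and Maeda used its radius and distortion to infer the spin and the inclination angle~\cite{HiokiMaeda}. Grenzebach, Perlick, and L\"ammerzahl obtained the contour at finite distance for the whole Kerr--Newman--NUT--(anti-)de Sitter family~\cite{GPL}. Parameters can be read from these curves only if the map from parameters to curves is injective.

Hioki and Miyamoto studied this map for a Kerr black hole at a distance $10M\le D\le 50M$ from Carter's observer~\cite{HM1}. They argued that the apparent shape fixes $(D/M,a/M,i)$, and they inverted the map numerically using principal components of Fourier coefficients. The approach was later extended to charged black holes~\cite{HM2} and to segments of the curve~\cite{HMH}. In these works the observer's motion is prescribed. Moreover, as noted in Ref.~\cite{Hioki}, the analytic arguments of Refs.~\cite{HM1,HM2} compare two curves at equal radii of the photon orbit, although that radius is not visible on the sky.

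To our knowledge, the strongest results for contours regarded as point sets are the following two. Hioki proved that a segment of the nonextreme Kerr contour, given up to a rigid motion, determines the spin and the inclination angle~\cite{Hioki}. That theorem is global, but it places the observer at infinity and assumes that the screen scale is known in units of $M$. Mars, Paganini, and Oancea allowed an arbitrary observer at finite distance, with $\Lambda=0$~\cite{MPO}. By linearizing in the parameters, they showed that off the axis no continuous family of Kerr--Newman configurations of unit mass casts the same shadow, and they found such a family when a NUT charge is present. They left open whether isolated pairs of configurations can cast the same shadow. Reference~\cite{Hioki} also records this question of discrete degeneracies as left open.

In this paper we solve the global problem for arbitrary observers, with charge, NUT charge, and a cosmological constant of either sign. We find a complete set of five invariants of the contour under Lorentz transformations (Theorem~\ref{thm:main}). Without NUT charge they determine all five dimensionless parameters, and in every case the contour determines the observer's velocity. For nonextreme black holes, any 73 points of the contour carry the same information (Theorem~\ref{thm:points}). For an observer at infinity, we extend the theorem of Ref.~\cite{Hioki} to charged black holes and an unknown screen scale (Theorem~\ref{thm:infinity}).

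The main idea is to study the circles that touch the contour twice. Aberration maps circles to circles, so this family is the same for all observers at a given event. It is also simpler than the contour, being a plane quartic described by two polynomials in one variable.

The paper proceeds as follows. Section~\ref{sec:setup} describes the contour and states the results at finite distance. Section~\ref{sec:analysis} proves uniqueness. Section~\ref{sec:determination} constructs observables and expresses the parameters through them. Section~\ref{sec:discussion} discusses the limits of the results, and Sec.~\ref{sec:conclusion} concludes. Three elementary computations are placed in the Appendices. Throughout, $c=G=1$.

\section{Setup}
\label{sec:setup}

\subsection{Null geodesics and observer}

We take the metric and the separated geodesic equations from Ref.~\cite{GPL}, setting to zero the Manko--Ruiz parameter, which does not affect the shadow. The metric is
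\begin{equation}
\rd s^2=-\frac{\Delta}{\Sigma}(\rd t-\chi\,\rd\phi)^2+\frac{\Sigma}{\Delta}\rd r^2+\frac{\Sigma}{\Delta_\theta}\rd\theta^2
+\frac{\Delta_\theta\sin^2\theta}{\Sigma}\left[a\,\rd t-(r^2+a^2+l^2)\rd\phi\right]^2,
\end{equation}
where $l$ is the NUT charge and
\begin{align}
\Sigma&=r^2+(l+a\cos\theta)^2,\qquad \chi=a\sin^2\theta-2l\cos\theta,\\
\Delta&=r^2-2Mr+a^2-l^2+Q^2-\frac{\Lambda}{3}\left[r^4+(a^2+6l^2)r^2+3l^2(a^2-l^2)\right],\\
\Delta_\theta&=1+\frac{\Lambda}{3}\left(4al\cos\theta+a^2\cos^2\theta\right).
\end{align}
The observer is at $(r,\theta)=(D,i)$. We call $(M,a,Q,l,\Lambda,D,i)$ \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(a)] $M>0$, $a>0$, $0<i<\pi$, and $\Delta_\theta>0$ on $[0,\pi]$.
\item[(b)] $D$ lies in an interval $(r_+,r_c)$ on which $\Delta>0$. The event horizon $r_+>0$ is a root of $\Delta$. The end point $r_c$ is a simple root if $\Lambda>0$, and $r_c=\infty$ otherwise.
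\item[(c)] If $\Lambda<0$, the black hole is \emph{nonextreme}, that is, $r_+$ is a simple root.
\end{enumerate}
The observer may be inside the photon region or the ergoregion.

A null geodesic with energy $E$, angular momentum $L$, and Carter constant $K$ obeys
\begin{equation}
\Sigma^2\left(\frac{\rd r}{\rd\lambda}\right)^2=\left[(r^2+a^2+l^2)E-aL\right]^2-K\Delta,\qquad
\Sigma^2\left(\frac{\rd\theta}{\rd\lambda}\right)^2=K\Delta_\theta-\frac{(L-\chi E)^2}{\sin^2\theta}.
\label{eq:geodesic}
\end{equation}
At the observer, the components of its future-directed tangent in Carter's orthonormal frame, multiplied by $\sqrt{\Sigma}$, are
\begin{equation}
T=\frac{(D^2+a^2+l^2)E-aL}{\sqrt{\Delta}},\quad
X=\frac{L-\chi E}{\sqrt{\Delta_\theta}\sin i},\quad
Y=\frac{\Sigma}{\sqrt{\Delta_\theta}}\frac{\rd\theta}{\rd\lambda},\quad
Z=\frac{\Sigma}{\sqrt{\Delta}}\frac{\rd r}{\rd\lambda}.
\label{eq:TXYZ}
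\end{equation}
They satisfy $T>0$ and $K=X^2+Y^2=T^2-Z^2$.

We identify the celestial sphere with the set of null directions $k=(T:X:Y:Z)$. Any other observer at the same event is obtained by an element $g$ of the orthochronous Lorentz group $\mathcal{G}$, in which we include spatial reflections. This group acts faithfully on the sphere as its full conformal group, and it maps circles to circles~\cite{PR}. We write $\iota\in\mathcal{G}$ for the reflection $Y\mapsto-Y$.

Put $\rho:=r/D$. Since $\Delta$ has no cubic term, we can write
\begin{equation}
\delta(\rho):=\frac{\Delta(D\rho)}{MD}=\delta_4(\rho^2-1)^2+\delta_2(\rho^2-1)-2(\rho-1)+\delta_0,
\label{eq:delta}
\end{equation}
where
\begin{equation}
\delta_0=\frac{\Delta(D)}{MD}>0,\qquad
\delta_2=1+\frac{\Delta'(D)}{2M},\qquad
\delta_4=-\frac{\Lambda D^3}{3M}.
\label{eq:inv1}
\end{equation}
We also define
\begin{equation}
\varpi:=\frac{(l+a\cos i)^2}{D^2}\ge0,\qquad
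\sigma:=a\sin i\sqrt{\frac{\Delta_\theta(i)}{MD}}>0,\qquad
m:=\frac{1}{1+\varpi}\in(0,1].
\label{eq:inv2}
\end{equation}
Because $\Sigma+a\chi=r^2+a^2+l^2$, Eq.~\eqref{eq:TXYZ} gives
\begin{equation}
\cE:=\frac{D^2E}{\sqrt{MD}}=m\left(\sqrt{\delta_0}\,T+\sigma X\right).
\label{eq:energy}
\end{equation}
The radial potential in Eq.~\eqref{eq:geodesic}, divided by $MD$, becomes
\begin{equation}
R(\rho)=P(\rho)^2-K\delta(\rho),\qquad P(\rho):=\sqrt{\delta_0}\,T+(\rho^2-1)\cE .
\label{eq:R}
\end{equation}
The exterior is the interval $J=(\rho_+,\rho_c)$, which is the component of $\{\delta>0\}$ containing $\rho=1$.

\subsection{Apparent shape on the celestial sphere}
\label{sec:contour}

The \emph{apparent shape} $\gamma$ is the set of directions whose rays, traced into the past, approach a spherical photon orbit of some radius $\rho=s\in J$. It is the contour of the shadow when the light sources lie beyond the observer and the photon region~\cite{GPL}. For an extreme black hole, the limiting rays with $s=\rho_+$ are not counted in $\gamma$. A parametrization of $\gamma$ was found in Ref.~\cite{GPL}, and its smoothness was studied in Ref.~\cite{PO}. We derive these facts in the form needed below.

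A ray on $\gamma$ has $R(s)=R'(s)=0$. If $K=0$, then $X=0$ and $P=\sqrt{\delta_0}\,T(1-m+m\rho^2)>0$, so $R$ has no zero in $J$. We may therefore normalize $K=1$. Then $R$ has no cubic term, and its linear term is $2\rho$. A double root at $s$ forces
\begin{equation}
R(\rho)=(\rho-s)^2\left[(\cE^2-\delta_4)(\rho+s)^2-\frac1s\right].
\label{eq:factor}
\end{equation}
Since $R(\rho_+)=P(\rho_+)^2\ge0$, we have $\cE^2-\delta_4>0$, and the bracket is positive on $J$. Hence $R''(s)>0$, and $R>0$ on $J\setminus\{s\}$. Also $P^2\ge\delta>0$ on $J$, so $P$ has the sign of $P(1)=\sqrt{\delta_0}\,T$ there.

Regard $\psi:=\sqrt{\delta}$ as a function of the squared radius $S$, and let a dot denote $\rd/\rd S$. The function $P$ is affine in the squared radius, and $R=(P-\psi)(P+\psi)$. Thus for each $s\in J$ there is exactly one $P$ that gives a double root at $s$ and has $T>0$, namely the tangent line of $\psi$ at $S=s^2$. The inequality $R''(s)>0$ says that $\ddot\psi<0$. From now on $\psi$ is evaluated at $S=s^2$. Equations~\eqref{eq:energy} and \eqref{eq:R} give
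\begin{equation}
\cE=\dot\psi,\qquad
\sqrt{\delta_0}\,T=\psi+(1-S)\dot\psi,\qquad
\sigma X=(S+\varpi)\dot\psi-\psi .
\label{eq:TX}
\end{equation}
The ray has no turning point in $J$, so it comes from the orbit exactly when $Z$ has the sign of $1-s$. Since $\delta_0Z^2=R(1)$, we find
\begin{equation}
\sqrt{\delta_0}\,Z=(1-S)\nu,\qquad
\nu:=\sqrt{\cE^2-\delta_4-A(s)}>0,\qquad
A(s):=\frac{1}{s(1+s)^2}.
\label{eq:Z}
\end{equation}
All these functions are real analytic on $J$. Differentiating Eq.~\eqref{eq:TX}, we obtain
\begin{equation}
\sigma\dot X=(S+\varpi)\ddot\psi<0,\qquad
\sigma\sqrt{\delta_0}\,(\dot XT-X\dot T)=(1+\varpi)\psi\ddot\psi<0 .
\label{eq:monotone}
\end{equation}
The first inequality lets us solve $X(s)=\cos\alpha$ for $s$, and so
\begin{equation}
\gamma=\left\{\bigl(T(s):\cos\alpha:\sin\alpha:Z(s)\bigr)\;\middle|\;s\in J,\ X(s)=\cos\alpha\right\}.
\label{eq:gamma}
\end{equation}
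Appendix~\ref{app:range} shows that $X(J)$ contains $[-1,0]$, and that it contains $[-1,1]$ in the nonextreme case. Therefore $\gamma$ is a connected, embedded, real analytic curve. It is closed if the black hole is nonextreme.

\subsection{Map from parameters and frames to apparent shapes}

An observer whose frame differs from Carter's by $g\in\mathcal{G}$ sees the curve $g\gamma$. In the terminology of Ref.~\cite{HM1}, our apparent-shape library is the set of all such curves. We ask when two pairs of parameters and frames give the same element of it. Quantities belonging to a second parameter set carry a tilde.

\begin{theorem}
\label{thm:main}
Take two admissible parameter sets and $g\in\mathcal{G}$. Then $g\gamma=\tilde\gamma$ as point sets if and only if
\begin{equation}
(\delta_0,\delta_2,\delta_4,\varpi,\sigma)=(\tilde\delta_0,\tilde\delta_2,\tilde\delta_4,\tilde\varpi,\tilde\sigma)
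\quad\text{and}\quad g\in\{1,\iota\}.
\label{eq:main}
\end{equation}
\end{theorem}

\begin{theorem}
\label{thm:points}
If both black holes are nonextreme and $g\gamma$ and $\tilde\gamma$ have at least $73$ points in common, then $g\gamma=\tilde\gamma$. In particular, a common arc implies Eq.~\eqref{eq:main}.
\end{theorem}

\begin{corollary}
(i) Among admissible parameter sets with $l=0$, the curve $g\gamma$ determines $a/M$, $Q^2/M^2$, $\Lambda M^2$, $D/M$, and $\cos^2i$, even if $g$ is unknown.

(ii) For $\Lambda=0$ and arbitrary $l$, two apparent shapes are related by an element of $\mathcal{G}$ if and only if they have the same values of
\begin{equation}
\frac DM,\qquad \frac{a^2-l^2+Q^2}{M^2},\qquad \frac{|l+a\cos i|}{M},\qquad \frac{a\sin i}{M}.
\label{eq:NUT}
\end{equation}
\end{corollary}

Since $\iota$ reverses orientation, Theorem~\ref{thm:main} leaves exactly one proper Lorentz transformation from Carter's frame to the observer's. In this sense the contour fixes the observer's velocity and spatial axes.

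Rigid motions and rescalings of the stereographic screen used in Ref.~\cite{HM1} are conformal maps of the sphere. Off the axis, the uniqueness up to congruence asserted there is thus a special case of part (i), including $a=M$.

\section{Analysis of the apparent shape}
\label{sec:analysis}

\subsection{Bitangent circles}

Forgetting $Y$ projects $\gamma$ two-to-one, except where $Y=0$, onto an arc in the plane $(T:X:Z)$. We first compute the tangent lines of this arc. For $s\in J$, define
\begin{equation}
B(s):=\frac{3s-1}{s(1+s)},\qquad
\tau:=\frac{B(s)-\delta_2}{2\sqrt{\delta_0}},\qquad
z:=-\frac{\psi\nu}{\sqrt{\delta_0}}<0 .
\end{equation}
These functions satisfy
\begin{equation}
(1-S)\cE=\sqrt{\delta_0}\,T-\psi,\qquad
(1-S)\tau=\psi T-\sqrt{\delta_0},\qquad
(1-S)z=-\psi Z .
\label{eq:three}
\end{equation}
The first and third relations restate Eqs.~\eqref{eq:TX} and \eqref{eq:Z}. For the second, Eq.~\eqref{eq:delta} gives
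\begin{equation}
\sqrt{\delta_0}\,\psi T-\delta_0=\delta(s)+\frac{1-S}{2}\dot\delta-\delta_0
=\frac{1-S}{2}\left(\frac{4}{1+s}-\frac1s-\delta_2\right).
\end{equation}
Now combine Eq.~\eqref{eq:three} with $T^2-Z^2=1$ and $(1-S)\dot\cE=\sqrt{\delta_0}\,\dot T$. For $S\ne1$, and by continuity also for $S=1$, we get
\begin{gather}
\cE+\tau T+zZ=0,\qquad \dot\cE+\tau\dot T+z\dot Z=0,
\label{eq:tangent}\\
\tau^2-z^2=\cE^2-\nu^2=\delta_4+A(s).
\label{eq:norm}
\end{gather}
By Eqs.~\eqref{eq:energy} and \eqref{eq:tangent}, the tangent line at $s$ is
\begin{equation}
\left(\tau(s)+m\sqrt{\delta_0}\right)T+m\sigma X+z(s)Z=0 .
\label{eq:line}
\end{equation}
On the celestial sphere, the same equation describes a circle.

We have $A'=-(1+3s)/[s^2(1+s)^3]<0$ and $B'=-(1-S)A'$. Differentiating Eq.~\eqref{eq:norm} and using Eq.~\eqref{eq:three}, we find
\begin{equation}
\frac{\rd z^2}{\rd s}=-A'\left[\frac{(1-S)\tau}{\sqrt{\delta_0}}+1\right]=-\frac{A'\psi T}{\sqrt{\delta_0}}>0 .
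\label{eq:convex}
\end{equation}
This inequality allows every observer to recognize which points of the contour are mirror images under $\iota$.

\begin{lemma}
\label{lem:disk}
There is a continuous choice of side along $\gamma$, preserved by $\iota$, with the following property. Let $k\in\gamma$ have $Y\neq0$. Among the open round disks that are disjoint from $\gamma$ and tangent to it at $k$ on the chosen side, there is a largest one. Its boundary meets $\gamma$ exactly at $k$ and $\iota k$.
\end{lemma}

\begin{proof}
Put $\xi=X/T$ and $\zeta=Z/T$. By Eq.~\eqref{eq:monotone}, $\xi$ strictly decreases with $s$, so the projected arc is a graph $\zeta=h(\xi)$. Its slope is $m\sigma/|z|$, which strictly decreases with $s$ by Eq.~\eqref{eq:convex}. Hence $h$ is strictly convex.

Each tangent line is a secant of the unit circle $\xi^2+\zeta^2=1$. This is clear where $Y\ne0$. Where $Y=0$, the function $1-\xi^2-\zeta^2=(1-X^2)/T^2$ has a simple zero in $s$, so the arc meets the circle transversally.

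The points of the sphere lying below the tangent line at $s$ therefore form an open round disk $\Omega_s$, which is invariant under $\iota$ and depends continuously on $s$. By strict convexity, $\Omega_s$ is disjoint from $\gamma$, and its boundary meets $\gamma$ only at the points with parameter $s$. These disks define the chosen side. The disks tangent at $k$ on this side are nested. Any of them larger than $\Omega_s$ contains $\partial\Omega_s\setminus\{k\}$, and hence contains the point $\iota k$ of $\gamma$.
\end{proof}

\subsection{Dual quartic}
\label{sec:dual}

We introduce the parameter
\begin{equation}
u:=\frac{s-1}{3s+1},\qquad s=\frac{1+u}{1-3u},
\end{equation}
for which
\begin{equation}
(1-u^2)B=1-9u^2,\qquad
4(1-u^2)^2A=H(u):=(1+u)(1-3u)^3=1-8u+18u^2-27u^4 .
\end{equation}
Multiply the coefficients in Eq.~\eqref{eq:line} by $2(1-u^2)>0$. The resulting covector $n(u)$ has the components
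\begin{equation}
n_T=\frac{1-9u^2+(2m\delta_0-\delta_2)(1-u^2)}{\sqrt{\delta_0}},\qquad
n_X=2m\sigma(1-u^2),\qquad
n_Z=-\sqrt{N(u)},
\label{eq:n}
\end{equation}
where, by Eq.~\eqref{eq:norm},
\begin{equation}
N(u)=\frac{\left[1-9u^2-\delta_2(1-u^2)\right]^2}{\delta_0}-4\delta_4(1-u^2)^2-H(u).
\label{eq:N}
\end{equation}
Its Lorentz norm $F:=n_T^2-n_X^2-n_Z^2$ is
\begin{gather}
F(u)=H(u)+4m(1-9u^2)(1-u^2)-4j(1-u^2)^2,
\label{eq:F}\\
j:=m^2(\sigma^2-\delta_0)+m\delta_2-\delta_4 .
\end{gather}
The only odd term in either polynomial comes from $H$. Thus, for all parameters,
\begin{equation}
N=N_0+8u+N_2u^2+N_4u^4,\qquad F=F_0-8u+F_2u^2+F_4u^4 .
\label{eq:form}
\end{equation}

The two polynomials determine the five numbers in Theorem~\ref{thm:main}. Indeed, expand $N+H$ in a basis of the even quartics,
\begin{equation}
N+H=b_0(1-9u^2)^2+b_1(1-9u^2)(1-u^2)+b_2(1-u^2)^2,
\end{equation}
and read $m$ and $j$ from $F-H$ in the same basis. Then
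\begin{equation}
\delta_0=\frac1{b_0},\quad
\delta_2=-\frac{b_1}{2b_0},\quad
\delta_4=\frac{b_1^2-4b_0b_2}{16b_0},\quad
\varpi=\frac1m-1,\quad
\sigma^2=\delta_0+\frac{j-m\delta_2+\delta_4}{m^2}.
\label{eq:read}
\end{equation}

By Eq.~\eqref{eq:n}, $(n_T,n_X)$ is a linear function of $(1,u^2)$. This linear map is invertible, because at $u^2=1$ we have $n_X=0$ and $n_T\ne0$. We can therefore choose linear coordinates $(U,V)$ on the $(n_T,n_X)$ plane and put $w=n_Z$, so that $n(u)=(1,u^2,-\sqrt{N(u)})$. The tangent lines then lie on the complex projective quartic
\begin{equation}
\Gamma:\quad \Theta^2=64\,U^3V,\qquad \Theta:=w^2-N_0U^2-N_2UV-N_4V^2 .
\label{eq:quartic}
\end{equation}
In the chart $U=1$, the function $u=\Theta/8$ satisfies $u^2=V$ and $w^2=N(u)$. This part of $\Gamma$ is thus isomorphic to the affine curve $w^2=N(u)$. Appendix~\ref{app:roots} shows that $N$ is not a square in $\mathbb{C}[u]$ and has no root of multiplicity three or more. Since the line $U=0$ is not a component, $\Gamma$ is irreducible.

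\begin{lemma}
\label{lem:quartic}
A linear isomorphism that maps $\Gamma$ onto $\tilde\Gamma$ has the form
\begin{equation}
\tilde U=cU,\qquad \tilde V=c\kappa^2V,\qquad \tilde w=\epsilon w
\end{equation}
with nonzero constants $c$, $\kappa$, $\epsilon$, and it induces $\tilde u=\kappa u$.
\end{lemma}

\begin{proof}
We first show that $\Gamma$ determines the line $U=0$. Off this line, singular points come from double roots of $N$ and are ordinary nodes. On the line we have $w^2=N_4V^2$, and we work in the chart $V=1$. If $N_4\ne0$, there are two points. At each of them $(U,\Theta)$ are local coordinates, so Eq.~\eqref{eq:quartic} describes a cusp, and $U=0$ is the line joining the two cusps. If $N_4=0$, there is one point, $U=w=0$. The lowest-order term of $\Theta^2-64U^3$ there is $N_2^2U^2$, or $-64U^3$ if $N_2=0$. In this case $U=0$ is the only tangent at the only singular point that is not a node. Hence $\tilde U=cU$.

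The isomorphism therefore identifies the two affine curves. Every regular function on $w^2=N(u)$ can be written uniquely as $p(u)+q(u)w$ with polynomials $p$ and $q$. Write $\tilde u=p+qw$ and $\tilde V/\tilde U=e_0+e_1u^2+e_2w$, where the constants $e_1$ and $e_2$ are not both zero. The relation $\tilde u^2=\tilde V/\tilde U$ reads
\begin{equation}
2pq=e_2,\qquad p^2+q^2N=e_0+e_1u^2 .
\label{eq:pq}
\end{equation}
Suppose $q\ne0$. If $e_2\ne0$, both $p$ and $q$ are constant. If $e_2=0$, then $p=0$, and $q$ is constant because $\deg N\ge1$. In either case the term linear in $u$ gives $8q^2=0$, a contradiction. Hence $q=0$, $e_2=0$, and $e_1\ne0$. The equation $p^2=e_0+e_1u^2$ then forces $e_0=0$ and $p=\kappa u$.

Finally, write $\tilde w/\tilde U=e_0'+e_1'u^2+e_2'w$. Invertibility requires $e_2'\neq0$. The square of this function is $\tilde N(\kappa u)$, which has no term in $w$. Hence $e_0'=e_1'=0$.
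\end{proof}

Only the scale $\kappa$ remains, and a discrete degeneracy could arise only through it. The next lemma excludes this by using the inequality $\varpi\ge0$.

\begin{lemma}
\label{lem:root}
The point $u=-1$ is the only negative root of $F$ at which $F'\ge0$.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:F} gives $F(-1)=0$ and $F'(-1)=64(1-m)\ge0$. Let $F(-v)=0$ with $v>0$ and $v\ne1$. By Eq.~\eqref{eq:form}, the equality $F(-1)=F(-v)$ means that $F_2+F_4(1+v^2)=-8/(1+v)$. Therefore
\begin{equation}
F'(-1)+\frac{F'(-v)}{v}=-\frac{8(1+v)}{v}-4\left[F_2+F_4(1+v^2)\right]=-\frac{8(1-v)^2}{v(1+v)}<0,
\end{equation}
and so $F'(-v)<0$.
\end{proof}

\subsection{Uniqueness of apparent shape for arbitrary observers}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The curve \eqref{eq:gamma} depends only on the five numbers and is invariant under $\iota$. This proves sufficiency. Conversely, assume $g\gamma=\tilde\gamma$.

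\emph{Step 1: Equation~\eqref{eq:main} holds if $g$ commutes with $\iota$.} In this case $g$ preserves the $Y$ axis and acts on $(T,X,Z)$ as an orthochronous Lorentz transformation. It maps one projected arc onto the other, and tangent lines to tangent lines. Its action on covectors thus sends infinitely many points of $\Gamma$ into $\tilde\Gamma$. By irreducibility, it maps $\Gamma$ onto $\tilde\Gamma$.

Lemma~\ref{lem:quartic} gives $g\,n(u)=c\,\tilde n(\kappa u)$ along the arc, with $c$ real. It also shows that $g$ preserves the $n_Z$ axis, so $\epsilon=\pm1$. Comparing the squared $Z$ components and the Lorentz norms, we obtain
\begin{equation}
N(u)=c^2\tilde N(\kappa u),\qquad F(u)=c^2\tilde F(\kappa u).
\label{eq:scale}
\end{equation}
The linear terms give $c^2\kappa=1$, so $\kappa>0$. Then $F(-1/\kappa)=0$ and $F'(-1/\kappa)=\tilde F'(-1)\ge0$. Lemma~\ref{lem:root} yields $\kappa=1$. Hence $N=\tilde N$ and $F=\tilde F$, and the five numbers agree by Eq.~\eqref{eq:read}.

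The coordinates $(U,V)$ are now the same for both parameter sets, so $g$ acts on the $(n_T,n_X)$ plane as multiplication by $c=\pm1$. Since $g$ is orthochronous, $c=1$. Since $n_Z<0$ on both arcs, $\epsilon=1$. Thus $g\in\{1,\iota\}$.

\emph{Step 2: $g$ commutes with $\iota$.} The curves are connected, so $g$ maps the side chosen in Lemma~\ref{lem:disk} to the chosen side either everywhere or nowhere.

In the first case, $g$ maps largest disks to largest disks, and hence pairs of contact points to pairs of contact points. Thus $g\iota k=\iota gk$ for all but finitely many $k\in\gamma$. The map $(\iota g)^{-1}g\iota$ is then a M\"obius transformation with more than two fixed points, so it is the identity.

In the second case, $g^{-1}\iota g$ maps $\gamma$ to itself and preserves the chosen side. The first case and Step 1, applied to this map, show that it equals $1$ or $\iota$. It is not $1$, so again $g\iota=\iota g$.
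\end{proof}

\subsection{Uniqueness from finitely many points}

Following the idea of Ref.~\cite{Hioki}, we pass from a part of the contour to the algebraic curve containing it. The complexified celestial sphere is the quadric $T^2=X^2+Y^2+Z^2$, which is isomorphic to $\mathbb{CP}^1\times\mathbb{CP}^1$. We use two standard facts about this surface~\cite{Hartshorne}. Distinct irreducible curves of bidegrees $(d_1,d_2)$ and $(d_1',d_2')$ meet in at most $d_1d_2'+d_2d_1'$ points. An irreducible curve of bidegree $(d_1,d_2)$ has at most $(d_1-1)(d_2-1)$ singular points.

\begin{proof}[Proof of Theorem~\ref{thm:points}]
By Appendix~\ref{app:sextic}, $\gamma$ lies on a sextic surface that does not contain the quadric, and hence on a curve of bidegree $(6,6)$. Since $\gamma$ is connected and analytic, it lies on a single irreducible component. The same holds for $g\gamma$ and $\tilde\gamma$. If their components were different, they would share at most $72$ points. So the two contours lie on one irreducible curve, which has at most $25$ singular points.

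Some common point is therefore nonsingular. Near it, the real points of the complex curve form a single arc, and both contours contain this arc. Two closed, connected, embedded analytic curves that share an arc coincide.
\end{proof}

\subsection{Observer at spatial infinity}

Let $\Lambda=0$, let the black hole be nonextreme, and keep condition (a). Define
\begin{equation}
a_\perp:=a\sin i,\qquad a_\parallel:=l+a\cos i,\qquad q_0:=Q^2-2la_\parallel .
\end{equation}
At infinity we use the screen coordinates $(x,y):=(X,Y)/E$, which are Bardeen's coordinates up to a rigid motion. The apparent shape is the curve $(x,y)=(\sqrt K/E)(\cos\alpha,\sin\alpha)$. The relation between $\alpha$ and the orbit radius does not involve $D$, and $E>0$ because $\dot\psi>0$. By Sec.~\ref{sec:contour}, the curve is closed, embedded, and analytic.

\begin{theorem}
\label{thm:infinity}
Suppose that a similarity of the screen with ratio $\mu$ maps an arc of one such apparent shape onto an arc of another. Then
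\begin{equation}
(\tilde M,\tilde a_\perp,\tilde a_\parallel^2,\tilde q_0)=(\mu M,\mu a_\perp,\mu^2a_\parallel^2,\mu^2q_0).
\end{equation}
For $l=0$, an arc of unknown position, orientation, and scale thus determines $a/M$, $Q^2/M^2$, $\cos^2i$, and the length that corresponds to $M$ on the screen.
\end{theorem}

\begin{proof}
After rescaling the first black hole, we may assume $\mu=1$. By analyticity, the isometry maps one whole curve onto the other. In terms of the orbit radius $r>r_+>M$, Eq.~\eqref{eq:TX} gives
\begin{equation}
a_\perp x=r^2+a_\parallel^2-\frac{2r\Delta}{r-M},\qquad x^2+y^2=\frac{4r^2\Delta}{(r-M)^2}.
\end{equation}
Differentiation yields
\begin{equation}
a_\perp\frac{\rd x}{\rd r}=-2(r-M)-\frac{2M(r_+-M)^2}{(r-M)^2}<0,\qquad
x_c:=\frac12\frac{\rd(x^2+y^2)}{\rd x}=-2a_\perp-\frac{2a_\perp M}{r-M}.
\end{equation}
Hence $x^2+y^2$ is a strictly concave function of $x$ along the curve. Its tangent line at $r$ corresponds to a circle that encloses the curve and touches it only at $(x,\pm y)$. The center is $(x_c,0)$, and the squared radius $(x-x_c)^2+y^2$ equals
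\begin{equation}
\frac{4C(r)}{(r-M)^2},\qquad C(r):=r\left(Mr^2-q_0r-Ma_\parallel^2\right).
\end{equation}
For $y\ne0$, this is the smallest enclosing circle through $(x,y)$. As before, the isometry must commute with $y\mapsto-y$ and map these circles to each other. In particular, $\tilde x_c=\pm x_c+{\rm const}$.

As a rational function of $x_c$, the squared radius has exactly one finite pole. It lies at $x_c=-2a_\perp$ and has the residue $-8a_\perp M^2<0$. Matching the poles and residues selects the plus sign and gives $\tilde a_\perp\tilde M^2=a_\perp M^2$ and $\tilde x_c+2\tilde a_\perp=x_c+2a_\perp$. Consequently
\begin{equation}
\tilde r-\tilde M=\kappa(r-M),\qquad \tilde C(\tilde r)=\kappa^2C(r),\qquad \kappa=M/\tilde M .
\end{equation}
The value $\tilde r=0$ corresponds to a root $r_1$ of $C$ with $C'(r_1)=\tilde C'(0)/\kappa\le0$. We also have $C'(0)\le0$. If $r_1\neq0$, factorizing the cubic gives $C'(0)+C'(r_1)=Mr_1^2>0$, a contradiction. So $r_1=0$, which means $\tilde M=\kappa M$. Hence $\kappa=1$, $\tilde M=M$, $\tilde a_\perp=a_\perp$, and $\tilde C=C$. For $l=0$, we have $a^2=a_\perp^2+a_\parallel^2$ and $Q^2=q_0$.
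\end{proof}

\section{Parameter determination from the apparent shape}
\label{sec:determination}

\subsection{Observables}
\label{sec:observables}

We return to finite distance. The proof of Theorem~\ref{thm:main} gives a construction that can be carried out in the observer's own frame.

First, find the mirror symmetry of the contour from the contact points in Lemma~\ref{lem:disk}. By Theorem~\ref{thm:main}, it is the only nontrivial conformal symmetry.

Second, represent the bitangent circles by their covectors. These lie on a unique plane quartic. Choose real linear coordinates that put it in the form \eqref{eq:quartic}, with $U=0$ the line found in the proof of Lemma~\ref{lem:quartic} and with $w$ the component along a unit vector. This gives a polynomial $N_\ast$, and the Lorentz norm of $(1,u^2,\sqrt{N_\ast})$ gives a polynomial $F_\ast$. As in Eq.~\eqref{eq:scale}, there is a $\kappa>0$ such that
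\begin{equation}
N(u)=N_\ast(\kappa u)/\kappa,\qquad F(u)=F_\ast(\kappa u)/\kappa .
\end{equation}

Third, identify $-\kappa$ as the only negative root of $F_\ast$ at which $F_\ast'\ge0$.

The five coefficients $(N_0,N_2,N_4,F_0,F_2)$ are our observables. The remaining coefficient $F_4$ follows from $F(-1)=0$. They take the same values for all observers at a given event.

\subsection{Formulas for the parameters}

Equation~\eqref{eq:read} converts the observables into $(\delta_0,\delta_2,\delta_4,\varpi,\sigma)$. The covectors $n(u)$ are then known both in the observer's frame and, by Eq.~\eqref{eq:n}, in Carter's frame. Comparing them gives $g$ up to $\iota$. It remains to recover the physical parameters.

\begin{proof}[Proof of the Corollary]
Write $\delta(\rho)=c_4\rho^4+c_2\rho^2-2\rho+c_0$, where
\begin{equation}
c_4=\delta_4,\qquad c_2=\delta_2-2\delta_4,\qquad c_0=\delta_0-\delta_2+\delta_4+2 .
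\label{eq:c}
\end{equation}
Let $l=0$, and put $d:=D/M$ and $b:=a^2/(MD)$. The definitions of $\Delta$ and $\Delta_\theta$ give
\begin{equation}
\sigma^2=b-c_2\varpi+c_4\varpi^2,\qquad c_2=d+\frac{c_4b}{d},\qquad c_0=b+\frac{Q^2}{MD}.
\end{equation}
The second relation is a quadratic equation for $d$, whose other root is $c_4b/d$. The difference of the two roots is $d(1+\Lambda a^2/3)=d\,\Delta_\theta(0)>0$, so $d$ is the larger one. Therefore
\begin{equation}
b=\sigma^2+c_2\varpi-c_4\varpi^2,\qquad
\frac DM=d=\frac{c_2+\sqrt{c_2^2-4c_4b}}{2},
\label{eq:sol1}
\end{equation}
and
\begin{equation}
\frac{a^2}{M^2}=bd,\qquad
\frac{Q^2}{M^2}=(c_0-b)d,\qquad
\Lambda M^2=-\frac{3c_4}{d^3},\qquad
\cos^2i=\frac{\varpi d}{b}.
\label{eq:sol2}
\end{equation}
With Theorem~\ref{thm:main}, this proves (i). For $\Lambda=0$ and any $l$, we have $\delta_4=0$ and $\delta_2=D/M$. By Eqs.~\eqref{eq:inv1} and \eqref{eq:inv2}, $\delta_0$, $\varpi$, and $\sigma$ are then equivalent to the last three quantities in Eq.~\eqref{eq:NUT}. This proves (ii).
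\end{proof}

\subsection{Demonstration}

The last stage can be illustrated in exact arithmetic. Suppose that the first two steps of Sec.~\ref{sec:observables} give
\begin{equation}
N_\ast=\frac{10}{3}+8u+\frac{29}{3}u^2+\frac{473}{24}u^4,\qquad
F_\ast=-\frac{1}{81}\left(286+648u+199u^2+\frac{107}{8}u^4\right).
\end{equation}
The concave function $F_\ast$ has one root at $-2$ and another in $(-1,0)$. Its slope is positive only at the first, so $\kappa=2$. Then
\begin{equation}
N+H=\frac83(1+7u^2)^2,\qquad
F-H=\frac{32}{9}(1-9u^2)(1-u^2)-\frac{512}{81}(1-u^2)^2 .
\end{equation}
Equation~\eqref{eq:read} gives $(\delta_0,\delta_2,\delta_4,\varpi,\sigma^2)=(3/8,2,0,1/8,1/8)$. For $l=0$, Eqs.~\eqref{eq:sol1} and \eqref{eq:sol2} give
\begin{equation}
D=2M,\qquad a^2=\tfrac34M^2,\qquad Q=0,\qquad \Lambda=0,\qquad \cos^2i=\tfrac23 .
\end{equation}
The black hole is thus found to be a Kerr black hole, without assuming that $Q$ or $\Lambda$ vanishes.

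\section{Discussion}
\label{sec:discussion}

The conditions $a>0$ and $0<i<\pi$ cannot be dropped. For a nonrotating black hole, or on a regular axis, the contour is a circle, and all circles are related by Lorentz transformations~\cite{MPO}. Even for Carter's observer on the axis of a Kerr black hole, a single radius cannot fix both $a/M$ and $D/M$. The value $i=0$ must therefore also be excluded from the uniqueness statement of Ref.~\cite{HM1}. An observer can recognize these cases, since by Theorem~\ref{thm:main} no admissible contour is a circle.

The contour does not depend on the overall length scale or on the sign of $Q$. With a NUT charge there are six dimensionless parameters and five invariants. For $\Lambda=0$, the level sets of the quantities \eqref{eq:NUT} account for the continuous degeneracy and the reflection $(l,i)\mapsto(-l,\pi-i)$ found in Ref.~\cite{MPO}. Our result shows that there are no other degeneracies. The sign of $\Lambda$ is opposite to that of $\delta_4$, so it is determined even when $l$ is unknown.

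Some questions remain. For extreme black holes we need $\Lambda\ge0$ and the whole of $\gamma$. We do not claim that the number $73$ is optimal. Our theorems also concern exact data, and they give no error estimates. For M87$^\ast$ and Sgr~A$^\ast$, the effects of finite distance and of $\Lambda$ on the shape are extremely small, so Theorem~\ref{thm:infinity} is the relevant idealization.

\section{Conclusion}
\label{sec:conclusion}

We have classified the apparent shapes of admissible Kerr--Newman--NUT--(anti-)de Sitter black holes up to an arbitrary change of observer. Without NUT charge there is no degeneracy, continuous or discrete, apart from the overall scale, the sign of the charge, and equatorial reflection. The spin, charge, cosmological constant, distance, and inclination angle follow from Eqs.~\eqref{eq:read}, \eqref{eq:sol1}, and \eqref{eq:sol2}, and the observer's velocity is fixed as well. For a nonextreme black hole, any arc of the contour contains all this information.

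The proof relies on the absence of a cubic term in $\Delta$. Accelerating black holes have such a term and would be a natural next case. Another next step is to estimate how errors in the contour propagate to the five observables.

\appendix

\section{Range of $X$}
\label{app:range}

Recall that $\sigma X=(S+\varpi)\dot\psi-\psi$ is strictly decreasing and that $\dot\psi=\delta'(s)/(4s\psi)$.

As $s\to\rho_+$, the positive concave function $\psi$ tends to zero. Hence $\dot\psi$ has a positive, possibly infinite, limit, and so does $X$. If $\rho_+$ is a simple root, the limit is $+\infty$.

It remains to show that the limit at the outer end is less than $-1$. If $\Lambda>0$, then $\dot\psi\to-\infty$ at the simple root $\rho_c$, and $X\to-\infty$. If $\Lambda=0$, then $\sigma X\sim-\sqrt{\delta_2S}/2\to-\infty$. If $\Lambda=-3\omega^2$ with $\omega>0$, then in the notation of Eq.~\eqref{eq:c},
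\begin{equation}
\psi=\sqrt{c_4}\,S+\frac{c_2}{2\sqrt{c_4}}+O(S^{-1/2}),\qquad \dot\psi=\sqrt{c_4}+O(S^{-3/2}).
\end{equation}
It follows that
\begin{equation}
\lim_{s\to\infty}X=-\frac{c_2-2c_4\varpi}{2\sigma\sqrt{c_4}}
=-\frac{\Delta_\theta(i)+\omega^2a^2\sin^2i+4\omega^2l^2}{2\omega a\sin i\sqrt{\Delta_\theta(i)}}\le-1,
\end{equation}
by the inequality of arithmetic and geometric means. Equality would require $l=0$ and $\omega^2a^2=1$. Then $\Delta_\theta(0)=0$, contrary to condition (a).

\section{Roots of $N$}
\label{app:roots}

We show that $N$ is not a square and has no root of multiplicity three or more.

Let $\Lambda\ge0$. Then $\delta_4\le0$, and Eq.~\eqref{eq:N} gives $N_4=(\delta_2-9)^2/\delta_0-4\delta_4+27>0$. If the square of a polynomial of degree two has no cubic term, it has no linear term. So $N$ is not a square. A root $u_0$ of multiplicity at least three would be real, and the absence of a cubic term would give $N=N_4(u-u_0)^3(u+3u_0)$. Then $N(0)=-3N_4u_0^4\le0$. This is impossible, because $1\in J$ and $N(0)=4z(1)^2>0$.

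Let $\Lambda<0$. Then $\Delta''>0$, so a real multiple root of $\Delta$ would make the black hole extreme. A nonreal multiple root would make $\Delta$ a square, which is impossible because it has a linear term and no cubic term. Hence $\delta$ has four simple roots, and the polynomial $\hat\delta(u):=(1-3u)^4\delta(s(u))$ has only simple roots.

By Eqs.~\eqref{eq:three} and \eqref{eq:convex}, with $z^2=N/[4(1-u^2)^2]$,
\begin{equation}
\psi T=\sqrt{\delta_0}\,\frac{(1-u^2)N'+4uN}{8(1+u)(1-3u)^2},\qquad
(\psi Z)^2=\frac{16u^2N}{(1+u)^2(1-3u)^4}.
\end{equation}
The relation $(\psi T)^2-(\psi Z)^2=\delta(s)$ thus becomes the polynomial identity
\begin{equation}
(1+u)^2\hat\delta(u)=\frac{\delta_0}{64}\left[(1-u^2)N'+4uN\right]^2-16u^2N .
\end{equation}
A multiple root of $N$ is a multiple root of the right-hand side. It differs from $-1$, since $N(-1)=64/\delta_0$, so it would be a multiple root of $\hat\delta$. Hence $N$ has only simple roots. Being nonconstant, it is not a square.

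\section{Sextic equation for the contour}
\label{app:sextic}

We eliminate the orbit radius, as was done for the Kerr contour at infinity in Refs.~\cite{GL,Hioki}. With $W:=\sqrt{\delta_0}\,T-\cE$ and arbitrary $K$, Eq.~\eqref{eq:R} reads $R=R_4\rho^4+R_2\rho^2+2K\rho+R_0$, where
\begin{equation}
R_4=\cE^2-c_4K,\qquad R_2=2\cE W-c_2K,\qquad R_0=W^2-c_0K .
\end{equation}
The expression $R_2^2-4R_4R_0$ vanishes at $K=0$, so $\Pi:=(R_2^2-4R_4R_0)/K$ is a polynomial. The discriminant of $R$ equals $16R_4K^2\mathcal{S}$, with
\begin{equation}
\mathcal{S}:=R_0\Pi^2+36R_4R_2R_0-27R_4K^2-R_2^3 .
\end{equation}
Since $\cE$ and $W$ are linear in $(T,X)$ and $K=X^2+Y^2$, this is a form of degree six in the components of $k$. It vanishes on $\gamma$, where $R$ has a double root and $R_4K\ne0$.

At $K=0$ we have $\mathcal{S}=W^2\Pi^2+64\cE^3W^3$, which is positive for $\cE,W>0$. Thus $\mathcal{S}$ is a nonzero polynomial in $(\cE,W,K)$. On the light cone these three variables fill an open set, because $(T,X,K)$ can take any values with $T>0$ and $X^2<K<T^2$. Hence $\mathcal{S}$ does not vanish identically on the celestial sphere.

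\begin{thebibliography}{99}

\bibitem{EHT1}
K.~Akiyama \textit{et al.} [Event Horizon Telescope], Astrophys. J. Lett. \textbf{875}, L1 (2019).

\bibitem{EHT2}
K.~Akiyama \textit{et al.} [Event Horizon Telescope], Astrophys. J. Lett. \textbf{930}, L12 (2022).

\bibitem{Bardeen}
J.~M.~Bardeen, in \textit{Black Holes}, edited by C.~DeWitt and B.~S.~DeWitt (Gordon and Breach, New York, 1973).

\bibitem{HiokiMaeda}
K.~Hioki and K.~Maeda, Phys. Rev. D \textbf{80}, 024042 (2009) [arXiv:0904.3575].

\bibitem{GPL}
A.~Grenzebach, V.~Perlick, and C.~L\"ammerzahl, Phys. Rev. D \textbf{89}, 124004 (2014) [arXiv:1403.5234].

\bibitem{HM1}
K.~Hioki and U.~Miyamoto, ``Determining parameters of Kerr black holes at finite distance by shadow observation,'' Phys. Rev. D \textbf{109}, 044030 (2024) [arXiv:2311.16802].

\bibitem{HM2}
K.~Hioki and U.~Miyamoto, ``Determining parameters of Kerr-Newman black holes by shadow observation from finite distance and spatial infinity,'' arXiv:2411.08486.

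\bibitem{HMH}
K.~Hioki, U.~Miyamoto, and T.~Harada, ``Determining Kerr black hole spin and inclination from a segment of the critical curve in black hole images,'' arXiv:2606.21921.

\bibitem{Hioki}
K.~Hioki, ``Global uniqueness of Kerr black hole spin and inclination from a segment of the critical curve,'' arXiv:2608.24635.

\bibitem{MPO}
M.~Mars, C.~F.~Paganini, and M.~A.~Oancea, ``The fingerprints of black holes: shadows and their degeneracies,'' Class. Quantum Grav. \textbf{35}, 025005 (2018) [arXiv:1710.02402].

\bibitem{PR}
R.~Penrose and W.~Rindler, \textit{Spinors and Space-Time}, Vol.~1 (Cambridge University Press, Cambridge, 1984), Chap.~1.

\bibitem{PO}
C.~F.~Paganini and M.~A.~Oancea, ``Smoothness of the future and past trapped sets in Kerr-Newman-Taub-NUT spacetimes,'' arXiv:1710.02403.

\bibitem{Hartshorne}
R.~Hartshorne, \textit{Algebraic Geometry} (Springer, New York, 1977), Secs.~V.1 and V.3.

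\bibitem{GL}
S.~E.~Gralla and A.~Lupsasca, ``On the observable shape of black hole photon rings,'' Phys. Rev. D \textbf{102}, 124003 (2020) [arXiv:2007.10336].

\end{thebibliography}

\end{document}
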